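\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mc}{\mathcal}
\newcommand{\mf}{\mathfrak}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\bu}{\bullet}

\begin{document}
\title[Rigidity and classification of spectral transfer]
{Rigidity and classification of spectral transfer morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a finite morphism between the spectra of the centers of two affine Hecke algebras which respects the Plancherel measures on some open set of unitary principal series is a spectral transfer morphism. We then determine all spectral transfer morphisms of positive rank, for arbitrary real parameters. If the target is an Iwahori--Hecke algebra, their images are exactly those of the non-cuspidal unipotent Bernstein components of the inner forms. These are also the tempered series whose Plancherel density has only unitary zeros.
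\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this paper we determine the finite morphisms which carry the Plancherel measure of one affine Hecke algebra into that of another. Opdam \cite{O2} singled out a class of such maps, the spectral transfer morphisms. They come from homomorphisms of tori which identify the $\mu$-function of the source with a residue of the $\mu$-function of the target. The main theorem of \cite{O2} is that they induce measure preserving correspondences between tempered spectra. We first prove a converse (Theorem \ref{thm:rigid}). Suppose that a finite morphism between the spectra of the centers multiplies the Plancherel measure by a constant on some nonempty open set of unitary principal series, for a single value of $q$. Then it is a spectral transfer morphism. No compatibility with the tori is assumed, and the argument also applies to the tempered series of arbitrary reductive $p$-adic groups.

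Next we list all spectral transfer morphisms of positive rank, for arbitrary real parameters (Theorem \ref{thm:class}). Apart from those which preserve the rank, there is one family with target of type $\mathrm A$, there are two families for the other classical types, and there are twelve exceptional cases. In particular, an algebra with generic unequal parameters receives no such morphism from an algebra of smaller positive rank.

Finally, let the target be the Iwahori--Hecke algebra of an unramified simple adjoint group. We show that the images of the morphisms of positive rank are precisely those of the non-cuspidal unipotent Bernstein components of its inner forms (Theorem \ref{thm:unip}). They can also be recognized directly. Harish-Chandra's $\mu$-function of a supercuspidal representation has its zeros on the unitary axis. We prove that, conversely, a discrete unramified parameter of a proper Levi subgroup whose $\mu$-function has only unitary zeros is the parameter of a supercuspidal representation of a Levi subgroup of an inner form.

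The idea that Plancherel measures single out $L$-packets goes back to Reeder \cite{Re1} and is made precise by the conjectures of \cite{HII}. For unipotent representations it was carried out in \cite{O3,FO,FOS}. These papers start from Lusztig's list of unipotent Hecke algebras \cite{L3,L4}, and classify the spectral transfer morphisms among its members. The morphisms in our list are of the kinds found there. What is new is that there are no others, whatever the source and the parameters. Thus in positive rank Lusztig's list can be derived from the Iwahori Plancherel measure, and need not be supplied in advance. That a cuspidal local system makes the $\mu$-function telescope is essentially \cite[Proposition 2.8]{L2}, and Theorem \ref{thm:unip} contains the converse. The lifting argument of Section \ref{sec:rigid} adapts the orbifold argument familiar from Chebyshev and Latt\`es maps \cite{Mi}.

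The exceptional types are treated case by case, but a moment identity makes this short enough to do by hand. We obtain no criterion for cuspidality in rank $0$ (see Remark \ref{rem:zero}). Nor do we prove the existence of spectral transfer morphisms for general Bernstein components, which is suggested in \cite{O2}.

\section{Affine Hecke algebras and their $\mu$-functions}
\subsection{Basic notions and conventions}
\subsubsection{The $\mu$-function}
Fix a real number $q>1$. Let $(X,R_0,Y,R_0^\vee)$ be a root datum with Weyl group $W_0$. Let $m_\pm$ be $W_0$-invariant real functions on $R_0$, with $m_-(\alpha)=0$ unless $\alpha^\vee\in2Y$. These data define an affine Hecke algebra $\mc H$. The spectrum of its center is $W_0\backslash T$, where $T=\operatorname{Hom}(X,\C^\times)$. We write $T_u$ for the compact form of $T$. Up to a positive constant, which we ignore, the $\mu$-function is
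\begin{equation}\label{eq:mu}
\mu=\prod_{\alpha\in R_0}\frac{(1-\alpha^{-1})(1+\alpha^{-1})}
{(1-q^{-m_+(\alpha)}\alpha^{-1})(1+q^{-m_-(\alpha)}\alpha^{-1})}.
\end{equation}
Changing the sign of a parameter multiplies $\mu$ by a constant, so we assume that $m_\pm\geq0$.

\subsubsection{Residual cosets and the Plancherel measure}
Let $L\subset T$ be a coset of a subtorus. Count the factors in the denominator of \eqref{eq:mu} which vanish identically on $L$, and subtract the corresponding number for the numerator. The coset is \emph{residual} if the result is $\operatorname{codim}L$. The product of the remaining factors is then a nonzero rational function $\mu^{(L)}$ on $L$. A residual coset has a distinguished compact form $L^{temp}$, recalled in \ref{par:faces}. Let $N_L$ be the group of automorphisms of $L$ induced by its stabilizer in $W_0$, and let $K_L\subset N_L$ be the subgroup of translations. The group $N_L$ preserves $\mu^{(L)}$ and $L^{temp}$.

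Let $\nu$ be the image of the Plancherel measure of $\mc H$ under the central character map. We use the following description, see \cite{O1} and \cite[Section 4]{O2}.
\begin{itemize}
\item[(P)] The connected components of the support of $\nu$ are the images $S_L$ of the sets $L^{temp}$, one for each $W_0$-orbit of residual cosets. The function $\mu^{(L)}$ is real on $L^{temp}$. The restriction of $\nu$ to $S_L$ is a positive multiple of the image of $|\mu^{(L)}|\,d^Lt$, where $d^Lt$ is the invariant volume form.
\end{itemize}
We call $S_T=W_0\backslash T_u$ the \emph{principal component}.

\subsubsection{Spectral transfer maps}
A map between cosets of tori is \emph{affine} if it is a homomorphism for suitable base points. Let $\mc H_1$ be a second affine Hecke algebra, with data $T_1,W_1,\mu_1,\nu_1$.
\begin{defn}
A spectral transfer map from $\mc H_1$ to $\mc H$, with image the residual coset $L$, is a morphism $\phi:T_1\to L/K_L$ such that:
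\begin{enumerate}
\item[(S1)] $\phi$ is affine, finite and surjective, and $\phi(T_{1,u})=L^{temp}/K_L$.
\item[(S2)] $\phi^*\mu^{(L)}$ is a constant multiple of $\mu_1$.
\item[(S3)] $\phi$ maps every $W_1$-orbit into an $N_L$-orbit.
\end{enumerate}
Its rank is $\dim T_1$.
\end{defn}
This is \cite[Definition 5.1]{O2} for a fixed $q$, without the normalization of the base point (cf.\ \cite[Remark 6.2]{O2}). Every spectral transfer map in the generic sense of \cite{O2} specializes to one of these, by \cite[Propositions 5.2 and 5.4]{O2}. By (S3), $\phi$ induces a finite morphism $W_1\backslash T_1\to W_0\backslash T$, the associated \emph{spectral transfer morphism}.

\subsection{Spectral diagrams}
\subsubsection{Mirrors and labels}
Put $V=Y\otimes\mathbb R$, with a $W_0$-invariant inner product. Write points of $T$ as $\exp(2\pi iy)q^\lambda$ with $y,\lambda\in V$. Let $\Sigma$ be the following set of affine functions $a$ on $V$, with labels $k_a>0$:
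\[
a\in\alpha+\Z,\ \ k_a=m_+(\alpha)>0;\qquad\quad
a\in\alpha+\tfrac12+\Z,\ \ k_a=m_-(\alpha)>0.
\]
Let $\dot a=\alpha$ be the gradient of $a$. In the coordinates $(y,\lambda)$, each $a\in\Sigma$ contributes to $\mu$
\begin{equation}\label{eq:div}
\text{a simple zero on }\{a(y)=0,\ \dot a(\lambda)=0\},\qquad
\text{a simple pole on }\{a(y)=0,\ \dot a(\lambda)=k_a\},
\end{equation}
and this is the whole divisor. It does not change if $a$ and $k_a$ are rescaled together. The hyperplanes $a=0$ are the \emph{mirrors}. The reflections in them generate a subgroup $W(\Sigma)$ of $W_0\ltimes Y$ which preserves $\Sigma$ and the labels. Let $a_i$ ($i\in I$) define the walls of an alcove. The \emph{spectral diagram} is the labelled diagram with nodes $I$.

\subsubsection{Irreducible diagrams}
We call $\mc H$ \emph{irreducible} if $W(\Sigma)$ is an irreducible affine Weyl group of rank $\dim V$. In general $V$ is a product of irreducible factors and a factor without mirrors. The divisor \eqref{eq:div} and the residual cosets decompose accordingly, so it suffices to classify in the irreducible case.

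Multiplying all labels by one constant amounts to changing $q$, so we may normalize as follows. In types $\tilde{\mathrm A}_n$ ($n\geq2$) and $\tilde{\mathrm E}_n$ all labels are $1$. In the diagram $\tilde{\mathrm F}_4(m)$, with nodes $0-1-2\Rightarrow3-4$, the long roots $a_0,a_1,a_2$ have label $1$ and the short roots $a_3,a_4$ have label $m>0$. The diagram $\mathrm C_n(m_-,m_+)$, with $m_\pm\geq0$, has the mirrors
\[
y_j\pm y_{j'}\in\Z\ \ (\text{label }1),\qquad y_j\in\Z\ \ (\text{label }m_+),\qquad y_j\in\tfrac12+\Z\ \ (\text{label }m_-),
\]
where those of label $0$ are omitted. This covers $\tilde{\mathrm B}_n$, $\tilde{\mathrm C}_n$ and $\tilde{\mathrm D}_n$. The only other type is $\tilde{\mathrm G}_2$.

Among the finite diagrams, $\mathrm B_n(m)$ has the roots $\pm e_j\pm e_{j'}$ with label $1$ and $\pm e_j$ with label $m\geq0$. With equal labels, the types $\mathrm B_n$, $\mathrm C_n$, $\mathrm D_n$ are $\mathrm B_n(1)$, $\mathrm B_n(\frac12)$, $\mathrm B_n(0)$.

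\subsubsection{Residual cosets and faces}\label{par:faces}
Let $\mc H$ be irreducible. For $J\subsetneq I$ let $E_J$ be the common zero set of the $a_j$ with $j\in J$, and let $V^J$ be its direction. Let $C_J\subset E_J$ be the corresponding face of the alcove, and $\Sigma_J$ the finite root system with basis $J$. A point $c\perp V^J$ is \emph{residual} for $J$ if
\begin{equation}\label{eq:res}
\#\{a\in\Sigma_J\mid\dot a(c)=k_a\}-\#\{a\in\Sigma_J\mid\dot a(c)=0\}=|J|.
\end{equation}
Up to $W_0$, the residual cosets are the images $L(J,c)$ of the sets $E_J\times(c+V^J)$ with $c$ residual. The tempered form is the image of $E_J\times\{c\}$. See \cite[Appendix A]{O1} and \cite[5.1.3]{O2}.

We need two facts from \cite[Section 4]{HO}. If all labels are $1$, the residual points are the elements $h/2$, where $(e,h,f)$ is an $\mf{sl}_2$-triple with $e$ distinguished. In type $\mathrm A$ there is thus only one orbit. Secondly, for $m>0$ every residual point of $\mathrm B_3(m)$ is conjugate to one of
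\begin{equation}\label{eq:B3}
(m,m+1,m+2),\qquad(m-1,m,m+1),\qquad(m-2,m-1,m).
\end{equation}

\section{Rigidity of spectral correspondences}\label{sec:rigid}
\subsection{A lifting criterion}
Let $L$ be a coset of a torus, $N$ a finite group of affine automorphisms of $L$, and $K\subset N$ its subgroup of translations. Let $\mu_L$ be a nonzero $N$-invariant rational function, and $d^Lt$ an invariant holomorphic volume form. The group $N$ acts on $d^Lt$ by signs. Hence $(\mu_L\,d^Lt)^{\otimes2}$ descends to a rational bicanonical form $\eta$ on the normal variety $L/N$. The key point is that the parities of the orders of $\eta$ remember the branch locus.

\begin{prop}\label{prop:lift}
Let $T_1$ be a torus, $\mu_1$ a rational function on it, and $g:T_1\to L/N$ a finite surjective morphism. Suppose that $g^*\eta$ is a constant multiple of $(\mu_1\,dt)^{\otimes2}$. Then $g$ lifts to a finite affine surjection $\phi:T_1\to L/K$, and $\phi^*\mu_L$ is a constant multiple of $\mu_1$.
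\end{prop}
\begin{proof}
If a finite map has ramification index $e$ along a prime divisor $D$ with image $D'$, then the pullback of a bicanonical form $\eta$ has order
\begin{equation}\label{eq:hur}
e\ord_{D'}\eta+2(e-1)
\end{equation}
along $D$.

First consider $L\to L/N$. Suppose that a nontrivial element of $N$ fixes a divisor $D$ pointwise. Its linear part is an integral matrix of finite order fixing a hyperplane, so it is a reflection of order $2$. Inertia groups are cyclic, so $e=2$ along $D$. The order $\ord_D\mu_L$ is then even, because $\mu_L$ descends. By \eqref{eq:hur}, $\ord_{D'}\eta=\ord_D\mu_L-1$ is odd.

Now $g^*\eta$ has even order along every divisor of $T_1$. By \eqref{eq:hur}, $g$ has even ramification index along every divisor which lies over a branch divisor of $L\to L/N$. Let $T'$ be the normalization of $T_1$ in the compositum of $\C(T_1)$ and $\C(L)$ over $\C(L/N)$. By Abhyankar's lemma, $T'\to T_1$ is unramified in codimension one. By purity of the branch locus it is \'etale. So $T'$ is a torus, and the Galois group $\Gamma\subset N$ of $T'\to T_1$ acts on $T'$ by translations.

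The natural map $T'\to L$ is finite, surjective and $\Gamma$-equivariant. It is affine, since every unit on a torus is a multiple of a character. Hence $\Gamma$ acts on $L$ by translations, that is, $\Gamma\subset K$. So the map descends to $\phi:T_1\to L/K$. Since $\phi$ multiplies invariant volume forms by a constant, $(\phi^*\mu_L/\mu_1)^2$ is constant.
\end{proof}

\subsection{Plancherel measure preserving morphisms}
\begin{thm}\label{thm:rigid}
Let $\mc H_1$ and $\mc H$ be affine Hecke algebras, and let $f:W_1\backslash T_1\to W_0\backslash T$ be a finite morphism. The following are equivalent.
\begin{enumerate}
\item[(i)] Some nonempty open subset $U$ of the principal component of $\mc H_1$ is mapped homeomorphically onto an open subset of the support of $\nu$, and $f_*(\nu_1|_U)$ is a constant multiple of $\nu|_{f(U)}$.
\item[(ii)] $f$ is a spectral transfer morphism.
\end{enumerate}
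\end{thm}
\begin{proof}
By (P) and (S1)--(S3), (ii) implies (i) for any small $U$ in general position.

Assume (i). After shrinking $U$ we have $f(U)\subset S_L$ for one residual coset $L$. Let $Z$ be the image of $L$ in $W_0\backslash T$. The sets $U$ and $f(U)$ are Zariski dense in $W_1\backslash T_1$ and in $Z$, so $f$ is a finite surjection onto $Z$. If $t\in L$ is generic and $wt\in L$, then $wL=L$. Thus $L/N_L$ is the normalization of $Z$, and $f$ lifts to a $W_1$-invariant finite surjection $g:T_1\to L/N_L$.

Choose $t_0\in T_{1,u}$ above $U$ and in general position. Near $t_0$ the map $g$ lifts to a local biholomorphism $\tilde g$ into $L$, which sends $T_{1,u}$ into $L^{temp}$. The quotient
\[
\tilde g^*(\mu^{(L)}d^Lt)\,/\,(\mu_1\,dt)
\]
is holomorphic near $t_0$. On $T_{1,u}$ it is real, and by (P) and (i) its absolute value is constant there. So it is constant, and Proposition \ref{prop:lift} applies.

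We obtain a lift $\phi:T_1\to L/K_L$ which satisfies (S2). It satisfies (S3) because it lifts $g$. It satisfies (S1) because it is affine and $\phi(t_0)\in L^{temp}/K_L$.
\end{proof}

The shape \eqref{eq:mu} played no role in this proof. For $i=1,2$ let $G_i$ be a connected reductive group over a non-archimedean local field. Let $\mc O_i$ be the orbit of a discrete series representation of a Levi subgroup under the unramified characters, and let $N_i$ be the group induced on $\mc O_i$ by its stabilizer in the relative Weyl group. By Harish-Chandra's formula \cite[Th\'eor\`eme VIII.1.1]{Wa}, the Plancherel density on the unitary part of $\mc O_i$ is a real, $N_i$-invariant rational function. The same proof therefore gives:

\begin{cor}
Let $f:\mc O_1/N_1\to\mc O_2/N_2$ be a finite surjective morphism. Suppose that it maps a nonempty open subset of the unitary part homeomorphically onto an open subset of the unitary part, multiplying the Plancherel measure by a constant. Then $f$ lifts to an affine map $\mc O_1\to\mc O_2/K$, where $K$ is the group of translations in $N_2$.
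\end{cor}
So for such maps, compatibility with unramified twists follows from the preservation of the measure.

\section{Regularized $\mu$-functions in rank one}
From now on $\mc H$ is irreducible, and $L=L(J,c)$ has positive dimension. Equivalently, $|I\setminus J|\geq2$.

\subsection{The divisor of $\mu^{(L)}$}
We compute in the group ring of $\mathbb R$, with basis $z^t$. We also regard its elements as entire functions of $u$, via $z^t=e^{tu}$. Put
\[
[t]=z^t+z^{-t},\qquad\Delta=z-2+z^{-1},\qquad
\chi_k=\frac{z^{k/2}-z^{-k/2}}{z^{1/2}-z^{-1/2}}\quad(k\in\Z_{\geq0}).
\]
Let $H\subset E_J$ be a hyperplane cut out by a mirror, and let $x$ be a nonzero linear form on $V^J$ which vanishes on the direction of $H$. Consider the roots $a\in\Sigma$ which vanish on $H$ and satisfy $\dot a|_{V^J}=j_ax$ with $j_a>0$. Summing over these, put
\begin{equation}\label{eq:D}
D_H=\sum_a z^{-\dot a(c)/j_a}\,\bigl(2-[k_a/j_a]\bigr).
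\end{equation}
By \eqref{eq:div}, the coefficient of $z^t$ in $D_H$ is the order of $\mu^{(L)}$ along $\{y\in H,\ x(\lambda-c)=t\}$. The $D_H$ describe the whole divisor of $\mu^{(L)}$. We call $H$ \emph{elementary} if $D_H=2-[M]$ for some $M>0$. This does not depend on the choice of $x$.

\begin{lem}\label{lem:mom}
We have $D_H\neq0$. If $D_H=2-[M]$, then
\begin{equation}\label{eq:mom}
M^2=\sum_a(k_a/j_a)^2\qquad\text{and}\qquad M=\max_a\,\frac{k_a+|\dot a(c)|}{j_a}.
\end{equation}
\end{lem}
\begin{proof}
Each term of \eqref{eq:D} is $-(k_a/j_a)^2u^2+O(u^3)$. This gives $D_H\neq0$ and the first identity. The exponents of largest absolute value in \eqref{eq:D} occur only with negative coefficients, so they cannot cancel. This gives the second.
\end{proof}

For $i\in I\setminus J$ let $H_i=E_{J\cup\{i\}}$ be the corresponding wall of $C_J$. Let $K_i$ be the connected component of $i$ in $J\cup\{i\}$, a diagram of finite type. Then $D_{H_i}$ depends only on $K_i$, on $i$, and on the part of $c$ which belongs to $K_i\setminus\{i\}$.

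\subsection{The classical types}
For $\mathrm A_{k-1}\times\mathrm A_{k'-1}\subset\mathrm A_{k+k'-1}$ we have
\begin{equation}\label{eq:A}
D=-\Delta\chi_k\chi_{k'}=[\tfrac12(k-k')]-[\tfrac12(k+k')].
\end{equation}
This is elementary if and only if $k=k'$, and then $M=k$.

Next consider $\mathrm A_{k-1}\times\mathrm B_l(m)\subset\mathrm B_{k+l}(m)$, with $k\geq1$ and $l,m\geq0$. The points of the residual line are $(x+w_1,\dots,x+w_k,c_1,\dots,c_l)$, where $\sum_j z^{w_j}=\chi_k$. We encode the $c_j$ by
\[
N=\sum_{j=1}^l[c_j]=\sum_tN_tz^t.
\]
For $p\in\Z_{\geq0}$ let $\Lambda_p=\chi_{2p-1}+\chi_{2p-5}+\cdots$, where the sum runs over positive indices.

\begin{defn}\label{def:prec}
Let $m,M\geq0$.
\begin{enumerate}
\item We write $m\prec_1M$ if $M=m$, or if $M+m$ and $M-m$ are positive integers with even product. We put $N(m,M)=0$ in the first case and $N(m,M)=\chi_{M+m}\chi_{M-m}$ in the second. We put $l(m,M)=\frac12(M^2-m^2)$.
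\item We write $m\prec_2M$ if $m\in\Z$, $M=p+\frac12$ with $p\in\Z_{\geq0}$, and $\lceil p/2\rceil-m\in2\Z_{\geq0}$. In this case we put $N(m,M)=\Lambda_p-\chi_m^2$ and $l(m,M)=\frac14p(p+1)-\frac12m^2$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem:B}
For $M\geq0$, we have $D=2-[M]$ if and only if $k\in\{1,2\}$, $m\prec_kM$ and $N=N(m,M)$. Whenever $m\prec_kM$, the element $N(m,M)$ encodes a unique Weyl group orbit of points of $\mathrm B_l(m)$, with $l=l(m,M)$. These points are residual.
\end{lem}
\begin{proof}
Let $j,j'\leq k<j''$. The roots $e_j\pm e_{j''}$ contribute $-\Delta\chi_kN$ to $D$, and the roots $e_j$ contribute $(2-[m])\chi_k$. The roots $e_j+e_{j'}$ contribute
\[
\tfrac12\bigl(2-[\tfrac12]\bigr)\bigl(\chi_k(z^{1/2})^2-\chi_k(z)\bigr)=1-\chi_k+\chi_{k-1}.
\]
Here we used $(2-[\frac12])\chi_k(z^{1/2})^2=2-[\frac k2]$, $\ [\frac12]\chi_k=\chi_{k+1}+\chi_{k-1}$ and $[\frac k2]=\chi_{k+1}-\chi_{k-1}$. So $D=2-[M]$ is equivalent to
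\begin{equation}\label{eq:main}
\chi_k\,\bigl([m]+\Delta N-1\bigr)=[M]+\chi_{k-1}-1.
\end{equation}
Evaluate this at $u=2\pi is/k$, where $s$ is an integer not divisible by $k$. There $\chi_k=0$ and $\chi_{k-1}=(-1)^{s+1}$, so
\[
2\cos(2\pi sM/k)=1+(-1)^s.
\]
If $k\geq3$, the cases $s=1$ and $s=2$ give $\cos\vartheta=0$ and $\cos2\vartheta=1$ for $\vartheta=2\pi M/k$, which is impossible. Hence $k\leq2$.

Let $k=1$. Then \eqref{eq:main} says that $\Delta N=[M]-[m]$, and comparing at $u=0$ gives $2l=M^2-m^2$. Suppose that $l>0$, and put $a=M+m$ and $b=M-m$. Then
\[
\Delta N=(z^{a/2}-z^{-a/2})(z^{b/2}-z^{-b/2}).
\]
At $u=2\pi i$ the left side has a zero of order at least two, while each factor on the right has only simple zeros. So $a,b\in\Z$ and $N=\chi_a\chi_b$, with $ab=2l$.

Let $k=2$. The case $s=1$ gives $M=p+\frac12$ with $p\in\Z_{\geq0}$. Induction from $p$ to $p+2$ shows that $[\frac12](1+\Delta\Lambda_p)=[p+\frac12]$. So \eqref{eq:main} is equivalent to $\Delta(\Lambda_p-N)=[m]-2$. Evaluating at $u=2\pi i$ gives $m\in\Z$, and then $N=\Lambda_p-\chi_m^2$. For integers $t\geq0$ this means that
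\[
N_t=g(t)-\max(m-t,0),\qquad g(t):=\max\bigl(\lceil(p-t)/2\rceil,0\bigr).
\]

A symmetric element $N$ encodes a point if and only if its coefficients are nonnegative integers and $N_0$ is even. In both cases this is exactly the condition $m\prec_kM$. The point is unique up to permutations and sign changes. If $m=0$ and $N\neq0$ then $N_0>0$, so the orbit is unique in type $\mathrm D$ as well.

Finally, counting roots shows that the left side of \eqref{eq:res} for $\mathrm B_l(m)$ exceeds $l$ by
\[
N_m-\tfrac12(N_0+N_{1/2})-\tfrac14\sum_t(N_t-N_{t-1})^2.
\]
For $N=\chi_a\chi_b$ this equals $b-\frac12b-\frac14\cdot2b=0$. For $N=\Lambda_p-\chi_m^2$ we use that $g(t)-g(t+1)\in\{0,1\}$, and obtain
\[
g(m)-\tfrac12\bigl(g(0)-m\bigr)-\tfrac12\bigl(2g(m)+m-g(0)\bigr)=0.
\]
So the points are residual.
\end{proof}

\subsection{The exceptional types}
\begin{lem}\label{lem:exc}
If $K_i$ has type $\mathrm E_6$, $\mathrm E_7$, $\mathrm E_8$, $\mathrm F_4$ or $\mathrm G_2$, with arbitrary positive labels, then $H_i$ is not elementary.
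\end{lem}
\begin{proof}
Assume that $D=2-[M]$. Unless stated otherwise we take $x=\dot a_i|_{V^J}$. Then $j_a$ is the coefficient of $a_i$ in $a$, which we call the level of $a$.

\emph{Type $\mathrm E$.} Let $d_j$ be the number of roots of level $j$, and let $w$ be the maximum of $|\dot a(c)|$ on level $1$. A root of level $j$ is a sum of $j$ roots of level $1$, so \eqref{eq:mom} gives $M=1+w$. Since $c=h/2$ we have $2M\in\Z$. By \eqref{eq:mom}, $\sum_j4d_j/j^2$ is thus the square of an integer. The sequences $(d_1,d_2,\dots)$ which occur are:
\begin{align*}
\mathrm E_6:\quad&(16),\ (20,1),\ (20,5),\ (18,9,2);\\
\mathrm E_7:\quad&(27),\ (32,1),\ (32,10),\ (35,7),\ (30,15,2),\ (30,15,5),\ (24,18,8,3);\\
\mathrm E_8:\quad&(56,1),\ (64,14),\ (54,27,2),\ (56,28,8),\ (42,35,14,7),\ (48,30,16,3),\\
&(40,30,20,10,4),\ (30,30,20,15,6,5).
\end{align*}
Whenever $d_3\neq0$, the number $4d_3+d_6$ is prime to $3$, so the sum is not an integer. In the other cases the sum is $64$, $81$, $85$, $108$, $129$, $138$, $147$, $225$, $270$. This leaves
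\[
\mathrm D_5\subset\mathrm E_6\ \ (w=3),\qquad\mathrm A_5\subset\mathrm E_6\ \ (w=\tfrac72),\qquad\mathrm E_7\subset\mathrm E_8\ \ (w=\tfrac{13}2).
\]
But $w$ is the largest eigenvalue of $h/2$ on the minuscule representation of dimension $16$, $20$ or $56$. For the two distinguished orbits of $\mathrm D_5$ it is $5$ or $\frac72$. For $\mathrm A_5$ it is $\frac92$. For the six distinguished orbits of $\mathrm E_7$, the weighted Dynkin diagrams \cite[5.9]{Ca} give $2w=27,21,17,15,11,9$. So none of the three cases occurs.

\emph{Type $\mathrm F_4$.} Reversing the diagram only changes the ratio of the labels, so there are two nodes to consider. Let the long roots have label $1$ and the short roots label $m$.

Suppose that $K_i\setminus\{i\}=\mathrm B_3(m)$, and use the coordinates $(x,c_1,c_2,c_3)$. The roots take the values $x\pm c_j$ with label $1$, and $x$ and $\frac12(x\pm c_1\pm c_2\pm c_3)$ with label $m$. By \eqref{eq:mom} and \eqref{eq:B3},
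\[
M^2=6+33m^2,\qquad M=2m+\textstyle\sum_j|c_j|\in\{5m+3,\ 5m,\ 5m-3,\ 3m+2,\ 3m+1,\ m+3\}.
\]
None of these six quadratic equations has a rational solution: the discriminants are negative, $996$ or $420$. So $m$ is irrational. All exponents in $D$ lie in $\Z+\Z m\simeq\Z^2$, so the identity $D=2-[M]$ persists when $m$ is replaced by any real number. The same then holds for $M^2=6+33m^2$, which is absurd.

Suppose that $K_i\setminus\{i\}=\mathrm A_2\times\mathrm A_1$, with $\mathrm A_2$ long. Level $1$ has six short roots, level $2$ has six long and three short roots, level $3$ has two short roots, and level $4$ has three long roots. The second identity in \eqref{eq:mom} gives $M=1+\frac32m$. The first gives
\[
M^2>6m^2+\tfrac14(6+3m^2)=(1+\tfrac32m)^2+\tfrac12(3m-1)^2,
\]
a contradiction.

\emph{Type $\mathrm G_2$.} By reversing the diagram we may assume that $K_i\setminus\{i\}$ is the short simple root, with label $1$. Let the long roots have label $b$. The roots take the values $x\pm\frac12$ with label $1$, and $x\pm\frac32$ and $2x$ with label $b$. Hence
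\[
D=2+[\tfrac12]+[\tfrac32]-[\tfrac b2]-[\tfrac32-b]-[\tfrac32+b].
\]
So we need $\{\frac b2,|\frac32-b|\}=\{\frac12,\frac32\}$. This forces $b\in\{1,3\}$, and it fails for both values.
\end{proof}

\begin{prop}\label{prop:walls}
The wall $H_i$ is elementary if and only if, up to a common factor in the labels, we are in one of the following cases.
\begin{enumerate}
\item[(A)] $K_i=\mathrm A_{2k-1}$, and $i$ is the middle node.
\item[(B$_k$)] $K_i=\mathrm B_{k+l}(m)$ and $K_i\setminus\{i\}=\mathrm A_{k-1}\times\mathrm B_l(m)$ with $k\in\{1,2\}$, and $c$ is given by $N(m,M)$ for some $M$ with $m\prec_kM$.
\end{enumerate}
In each case $W(\Sigma)$ contains an element $r_i$ which preserves $E_J$, acts on it as the reflection in $H_i$, and whose linear part fixes $c$.
\end{prop}
\begin{proof}
The list follows from \eqref{eq:A} and Lemmas \ref{lem:B} and \ref{lem:exc}. In each case the opposition involution of $K_i$ fixes $i$. So the longest element of the Weyl group of $K_i$ acts on $E_J$ as the reflection in $H_i$. In case (A) it exchanges the two factors $\mathrm A_{k-1}$, and in case (B$_k$) it acts by sign changes. By the uniqueness of the orbits, it preserves the orbit of $c$ under the Weyl group of $J$. Multiplying it by a suitable element of that group gives $r_i$.
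\end{proof}

\section{The spectral transfer category}
\subsection{The classification}
Table \ref{tab} describes the exceptional cases. A bullet is a node of $J$. A number at a node $i\notin J$ is the value of $M$ for $H_i$, with $x=\dot a_i|_{V^J}$. In type $\tilde{\mathrm E}$ we give the branch node, followed by the three arms read outwards. In type $\tilde{\mathrm F}_4$ we give the nodes $0,\dots,4$. All components of $J$ have type $\mathrm A$, so the orbit of $c$ is determined.

\begin{table}[ht]
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|l|l|l}
\text{target}&J&\text{nodes}&\text{source}\\ \hline
\tilde{\mathrm E}_6&2\mathrm A_2&3;\ (\bu,\bu),\ (\bu,\bu),\ (1,1)&\tilde{\mathrm G}_2\\
&4\mathrm A_1&\bu;\ (2,\bu),\ (2,\bu),\ (2,\bu)&\tilde{\mathrm A}_2\\ \hline
\tilde{\mathrm E}_7&3\mathrm A_1&2;\ (\bu),\ (\bu,2,\bu),\ (1,1,1)&\tilde{\mathrm F}_4\\
&4\mathrm A_1&2;\ (1),\ (\bu,2,\bu),\ (\bu,2,\bu)&\tilde{\mathrm B}_3\\
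&2\mathrm A_3&4;\ (1),\ (\bu,\bu,\bu),\ (\bu,\bu,\bu)&\tilde{\mathrm A}_1\\
&3\mathrm A_2&\bu;\ (\bu),\ (3,\bu,\bu),\ (3,\bu,\bu)&\tilde{\mathrm A}_1\\ \hline
\tilde{\mathrm E}_8&4\mathrm A_1&2;\ (\bu),\ (1,1),\ (\bu,2,\bu,2,\bu)&\tilde{\mathrm F}_4\\
&3\mathrm A_2&3;\ (1),\ (\bu,\bu),\ (\bu,\bu,3,\bu,\bu)&\tilde{\mathrm G}_2\\
&2\mathrm A_3+\mathrm A_1&\bu;\ (\bu),\ (\frac72,\bu),\ (\bu,4,\bu,\bu,\bu)&\tilde{\mathrm A}_1\\ \hline
\tilde{\mathrm F}_4(1)&2\mathrm A_1&(\bu,2,\bu,\frac32,1)&\tilde{\mathrm C}_2\\
\tilde{\mathrm F}_4(\frac12)&3\mathrm A_1&(\bu,2,\bu,\frac54,\bu)&\tilde{\mathrm A}_1\\
\tilde{\mathrm F}_4(\frac14)&3\mathrm A_1&(\bu,2,\bu,\frac78,\bu)&\tilde{\mathrm A}_1
\end{array}
\]
\caption{The exceptional spectral transfer morphisms}\label{tab}
\end{table}

\begin{thm}\label{thm:class}
Let $\mc H$ be an irreducible affine Hecke algebra with arbitrary real parameters, and let $L=L(J,c)$ be a residual coset of positive dimension. The following are equivalent.
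\begin{enumerate}
\item[(i)] $L$ is the image of a spectral transfer map from some affine Hecke algebra.
\item[(ii)] All walls $H_i$ of $C_J$ are elementary.
\item[(iii)] Either $J=\emptyset$, or, up to a symmetry of the diagram, one of the following holds.
\begin{enumerate}
\item[(a)] The diagram is $\tilde{\mathrm A}_{rk-1}$ with $r\geq2$, and $J=r\mathrm A_{k-1}$.
\item[(b)] The diagram is $\mathrm C_n(m_-,m_+)$. There are $k\in\{1,2\}$, $r\geq1$ and $M_\pm$ with $m_\pm\prec_kM_\pm$, such that $n=rk+l_-+l_+$ for $l_\pm=l(m_\pm,M_\pm)$. We have
\[
J=\mathrm B_{l_-}(m_-)+r\mathrm A_{k-1}+\mathrm B_{l_+}(m_+),
\]
and $c$ is given on the two ends by $N(m_\pm,M_\pm)$.
\item[(c)] The diagram and $J$ appear in Table \ref{tab}.
\end{enumerate}
\end{enumerate}
The source is irreducible, and its spectral diagram is determined by $L$. In case \textup{(a)} it is $\tilde{\mathrm A}_{r-1}$ with labels $k$. In case \textup{(b)} it is $\mathrm C_r(M_-/k,M_+/k)$ with all labels multiplied by $k$. In case \textup{(c)} it is given in the table.
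\end{thm}

\subsection{Proof of the classification}
\subsubsection{Reduction to the walls}
Assume (i). By (S1), $\phi$ lifts to a map $(y,\lambda)\mapsto(y_0+Ay,\,c+A\lambda)$, with $A$ a real linear isomorphism onto $V^J$. By (S2) and \eqref{eq:div}, every $D_H$ is $0$ or of the form $2-[M]$. By Lemma \ref{lem:mom}, \emph{every} $H$ is elementary. In particular (ii) holds. Moreover the $H$, with the labels $M$, are the labelled mirrors of the source. Its alcove is the simplex $C_J$, so it is irreducible.

Assume (ii). The elements $r_i$ of Proposition \ref{prop:walls} induce elements of $N_L$. So they preserve $\mu^{(L)}$, and hence the arrangement of the $H$ together with the $D_H$. They act as the reflections in the walls of the chamber $C_J$. Hence the group $W'$ which they generate on $E_J$ is transitive on the chambers, and every $H$ is conjugate to a wall of $C_J$. So all $H$ are elementary. They are the mirrors of the irreducible affine Weyl group $W'$, and their labels are $W'$-invariant.

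Take a special point of $W'$ as the origin of $E_J$, and let $Y_1$ be the lattice of translations in $W'$. By \cite[VI.2.5]{Bo} there is a reduced root system with coroot lattice $Y_1$ such that the mirrors are given by $\alpha\in\Z$. Parallel mirrors are $Y_1$-conjugate unless $\alpha(Y_1)=2\Z$. In that case there are two classes, and we replace $\alpha$ by $\alpha/2$. The labels now define parameters $m_\pm$. We obtain an affine Hecke algebra $\mc H_1$ with $T_1=Y_1\otimes\C^\times$ and with these labelled mirrors.

The elements of $Y_1$ act on $L$ through $K_L$, so there is an affine map $\phi:T_1\to L/K_L$ which satisfies (S1). It satisfies (S3) because $W'$ acts on $L$ through $N_L$. The function $\phi^*\mu^{(L)}/\mu_1$ has no zeros or poles, so it is a multiple of a character. It is $W_1$-invariant, so it is constant. This proves (i).

It remains to solve (ii) by means of Proposition \ref{prop:walls}. By a \emph{string} we mean a run of consecutive nodes of $J$, possibly empty. If $K_i$ has type $\mathrm A$, the condition at $i$ is that the strings on the two sides of $i$ have equal length.

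\subsubsection{The classical types}
In type $\tilde{\mathrm A}$ this gives (a) at once.

In type $\mathrm C_n(m_-,m_+)$ we may describe $E_J$ as follows, up to a symmetry. There are $l_+$ coordinates equal to $0$ and $l_-$ coordinates equal to $\frac12$. The others form $r\geq1$ blocks, of sizes $k_1,\dots,k_r$ and with common values $y^{(1)},\dots,y^{(r)}$. We have seen that (ii) holds if and only if all $H$ are elementary. By \eqref{eq:A}, the hyperplanes $y^{(s)}\pm y^{(s')}\in\Z$ are elementary if and only if all $k_s$ have the same value $k$, and then their label is $k$. The other possible hyperplanes are $y^{(s)}\in\Z$ and $y^{(s)}\in\frac12+\Z$. They are governed by Lemma \ref{lem:B}, with $(l,m)=(l_+,m_+)$ and $(l_-,m_-)$ respectively. The value $M=0$ means that no root vanishes there. This gives (b) and its source.

\subsubsection{Type $\tilde{\mathrm E}$}
Apart from case (A), the diagram $K_i$ can only be $\mathrm D_n$ with $4\leq n\leq8$. For $m=0$, case (B$_1$) requires $2(n-1)$ to be a square, which does not happen in this range. Case (B$_2$) requires $4(n-2)=p(p+1)$. So $K_i$ is $\mathrm D_5$ (with $M=\frac72$) or $\mathrm D_7$, and $i$ is the second node from the end of its long arm.

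Let $b$ be the branch node. The arm lengths $(n_1,n_2,n_3)$ are $(2,2,2)$, $(1,3,3)$ or $(1,2,5)$, in some order. Suppose that a node outside $J$ is followed along an arm by a string of length $k-1$. By the condition of type $\mathrm A$, this pattern repeats with period $k$, and the arm ends with a complete period.

Suppose that $b\notin J$. Then $K_b$ has type $\mathrm A$, so the strings adjacent to $b$ have lengths $k-1,k-1,0$. Thus $k$ divides $n_s+1$ for two arms, and the third arm does not meet $J$. For $k=1$ we get $J=\emptyset$. For $k\geq2$ we get the six rows of the table with $b\notin J$.

Suppose that $b\in J$. Number the arms so that the component $C$ of $b$ in $J$ contains $u_1\geq u_2\geq u_3$ of their nodes.
\begin{itemize}
\item Let $u_2=0$, and put $k=u_1+2$. The conditions are that $k$ divides $n_2$, $n_3$ and $n_1-u_1$. This gives $4\mathrm A_1\subset\tilde{\mathrm E}_6$ and $3\mathrm A_2\subset\tilde{\mathrm E}_7$.
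\item Let $u_2>0=u_3$. The first node $i$ of the third arm is adjacent to the branch node of $K_i$. So $K_i=\mathrm D_5$ and $u_1=u_2=1$. The conditions are that $n_3$ is even and $n_1\equiv n_2\equiv1\pmod4$. This gives $2\mathrm A_3+\mathrm A_1\subset\tilde{\mathrm E}_8$.
\item Let $u_3>0$. Every node $i\notin J$ adjacent to $C$ must have $K_i=\mathrm D_7$. So $C=\mathrm D_5$, and $i$ continues the long arm of $C$. Then two arms of the affine diagram have length $1$, which is false.
\end{itemize}

\subsubsection{Types $\tilde{\mathrm F}_4$ and $\tilde{\mathrm G}_2$}
In $\tilde{\mathrm F}_4(m)$ the nodes $0,1,2,3$ form $\mathrm B_4(m)$. The nodes $4,3,2$ form $\mathrm B_3(m^*)$, where $m^*=1/(2m)$, with all labels multiplied by $m$. Recall that $|J|\leq3$ and that no $K_i$ is $\mathrm F_4$.
\begin{itemize}
\item Let $2,3\notin J$. The conditions of type $\mathrm A$ force $J=\emptyset$.
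\item Let $2\notin J$ and $3\in J$. Then $4\in J$, since otherwise $K_4=\mathrm A_2$. Now $K_2$ is $\mathrm F_4$, or $\mathrm B_3$ with $k=3$. Both are excluded.
\item Let $2,3\in J$. Then $1,4\notin J$. At node $4$ we need $M^2-(m^*)^2=4$ with $M\pm m^*\in\Z$, so $m^*=\frac32$ and $m=\frac13$. But node $1$ requires $2m\in\Z$.
\item Let $2\in J$ and $3\notin J$. Node $3$ forces $1\notin J$, and node $1$ then forces $0\in J$. If $4\notin J$, node $3$ requires (B$_2$) with $l=0$ and parameter $m$. If $4\in J$, it requires (B$_2$) with $l=1$ and parameter $m^*$.
\end{itemize}
In case (B$_2$) with parameter $m'>0$ we have $p\geq2m'-1$, and so $2l\geq m'(m'-1)$. Thus $l=0$ gives $(m',p)=(1,1)$, and $l=1$ gives $(m',p)=(1,2)$ or $(2,3)$. These are the last three rows of the table.

In $\tilde{\mathrm G}_2$ a nonempty $J$ is a single node, and then some $K_i$ is $\mathrm A_2$ or $\mathrm G_2$. So $J=\emptyset$. This completes the proof of Theorem \ref{thm:class}.\qed

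\begin{cor}
Let the spectral diagram of $\mc H$ be $\tilde{\mathrm G}_2$ with any labels, or $\tilde{\mathrm F}_4(m)$ with $m\notin\{1,\frac12,\frac14\}$, or $\mathrm C_n(m_-,m_+)$ with $2m_-,2m_+\notin\Z$. Then every morphism to $W_0\backslash T$ as in Theorem \ref{thm:rigid} has a source of rank $0$ or of rank $\dim T$.
\end{cor}

\begin{rem}\rm
The equivalence of (ii) and (iii) concerns only the divisor \eqref{eq:div}. By results of Harish-Chandra and Silberger, the $\mu$-function of any Bernstein component of a reductive $p$-adic group has the form \eqref{eq:mu} with real parameters, see \cite[Section 1]{He}. So the same list tells, for each irreducible factor of any such component, along which residual cosets the $\mu$-function reproduces its own shape.
\end{rem}

\section{Unipotent Bernstein components}
\subsection{The Iwahori--Hecke algebra}
Let $\mathbf G$ be an unramified, absolutely simple, adjoint group over a local field with residue field of order $q$. Let $G^\vee$ be its simply connected dual group, with Frobenius automorphism $\theta$ and a $\theta$-stable pinned torus $S^\vee$. Let $\mc H$ be the Iwahori--Hecke algebra of $\mathbf G$. Then $T=S^\vee/(1-\theta)S^\vee$, and $W_0\backslash T$ is the set of semisimple classes in $G^\vee\theta$. Moreover (see \cite{O3,FOS})
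\[
\mu(t)=\frac{\det\bigl(1-\operatorname{Ad}(t\theta)\mid\mf g^\vee/\mf s^\vee\bigr)}
{\det\bigl(1-q^{-1}\operatorname{Ad}(t\theta)\mid\mf g^\vee/\mf s^\vee\bigr)}.
\]
So we may take for $\Sigma$ the real roots of the affine Lie algebra of $(\mf g^\vee,\theta)$, with all labels equal to $1$.

For $J\subsetneq I$ let $G_J$ be the centralizer in $G^\vee$ of $\exp(2\pi iE_J)\theta$. It is a connected reductive group with maximal torus $S_0=(S^\vee)^\theta$ and root system $\Sigma_J$ \cite{Re2}. The cocharacter lattice of $S_0$ is generated by the coroots $\dot a_i^\vee$ ($i\in I$), because the $\theta$-orbit sums of the simple coroots of $G^\vee$ are coroots of $\Sigma$.

A residual coset is thus $L(J,h/2)$ for a triple $(e,h,f)$ with $e$ distinguished in $\mf g_J$. It consists of the infinitesimal characters of the unramified twists of a discrete unramified parameter of a Levi subgroup. This Levi subgroup is proper if and only if $\dim L>0$.

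\subsection{Cuspidal local systems}
We use the following part of Lusztig's classification (\cite[Sections 10--15]{L1}, \cite[2.13]{L2}). Let $M'$ be a maximal proper Levi subgroup of a simply connected almost simple group $G'$. The orbit of a nilpotent element $e$ of $\operatorname{Lie}M'$ carries an $M'$-equivariant cuspidal local system exactly in these cases:
\begin{enumerate}
\item[(L1)] $G'=\mathrm{SL}_{2k}$, $M'=\mathrm S(\mathrm{GL}_k\times\mathrm{GL}_k)$, and $e$ is regular.
\item[(L2)] $G'=\mathrm{Sp}_{2n}$, $M'$ has type $\mf{sp}_{2n-2}$, and $e$ has Jordan blocks $2,4,\dots,2d$.
\item[(L3)] $G'=\mathrm{Spin}_n$, $M'$ has type $\mf{so}_{n-2}$, and $e$ has Jordan blocks $1,3,\dots,2d-1$.
\item[(L4)] $G'=\mathrm{Spin}_n$, $M'$ has type $\mf{sl}_2\times\mf{so}_{n-4}$, and $e$ is regular in the first factor, with Jordan blocks $2p-1,2p-5,\dots$ in the second.
\end{enumerate}
On the regular orbit of $\mathrm{SL}_k$ there is one cuspidal local system for each faithful central character. For a spin group, the cuspidal local systems on the orbit in (L3) are trivial on the kernel of the map to $\mathrm{SO}$. Those on the orbit in (L4) are nontrivial on it.

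\begin{thm}\label{thm:unip}
Let $L=L(J,h/2)$ be a residual coset of positive dimension for the Iwahori--Hecke algebra of $\mathbf G$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every component of the zero divisor of $\mu^{(L)}$ meets $L^{temp}$.
\item[(ii)] $L$ is the image of a spectral transfer map.
\item[(iii)] The orbit of $e$ carries a $G_J$-equivariant cuspidal local system.
\item[(iv)] The image of $L$ in $W_0\backslash T$ is the set of infinitesimal characters of the Langlands parameters of a unipotent Bernstein component of an inner form of $\mathbf G$.
\end{enumerate}
\end{thm}
\begin{proof}
The equivalence of (iii) and (iv) is Lusztig's theorem \cite{L3,L4}, see also \cite[Theorem 2.1(f),(g)]{FOS}.

We compare (i) and (ii). Condition (i) says that no $D_H$ has a positive coefficient other than its constant term. This holds if all $H$ are elementary, so (ii) implies (i).

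For the converse, let $\mf g_H$ be the reductive Lie algebra whose roots are those vanishing on $H$. It contains $\mf g_J$ as a Levi subalgebra of corank one. Let $\mf n=\bigoplus_{j>0}\mf n_j$ be the sum of the root spaces in \eqref{eq:D}, graded by $j_a$. An irreducible $\mf{sl}_2$-summand of $\mf n_j$ of dimension $d$ contributes
\[
\Bigl[\frac{d-1}{2j}\Bigr]-\Bigl[\frac{d+1}{2j}\Bigr]
\]
to $D_H$. So $D_H$ is symmetric, the sum of its coefficients is zero, and its constant term is $2\dim\mf n^{\mf{sl}_2}$. Since $e$ is distinguished in $\mf g_J$, the center of $\mf g_J$ is a Cartan subalgebra of the centralizer of $(e,h,f)$ in $\mf g_H$. All roots of this reductive centralizer are multiples of $x$, so $\dim\mf n^{\mf{sl}_2}\leq1$. As $D_H\neq0$, condition (i) forces $D_H=2-[M]$. Theorem \ref{thm:class} gives (ii).

Next we compare the two lists. With equal labels, the parameter $m$ in Proposition \ref{prop:walls} is $0$, $\frac12$ or $1$. The character of $h/2$ on the standard representation is $N$ for $m\in\{0,\frac12\}$, and $N+1$ for $m=1$. In case (B$_1$) this character is $\chi_2+\chi_4+\dots+\chi_{2M-1}$ for $m=\frac12$, and $\chi_1+\chi_3+\dots+\chi_{2M-1}$ for $m\in\{0,1\}$. In case (B$_2$) we have $m\in\{0,1\}$, and it is $\Lambda_p$. So the elementary walls are exactly the cases (L1)--(L4).

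Assume (iii), and let $i\notin J$. The group $G_J$ is a Levi subgroup of $G_{J\cup\{i\}}$. Pull the local system back to the simply connected group of type $K_i$. This shows that we are in one of (L1)--(L4). So all walls are elementary, and (ii) holds.

Assume (ii). Every component $C$ of $J$ is adjacent to some node outside $J$. By (L1)--(L4), the component of $e$ in $C$ therefore carries cuspidal local systems for the simply connected group of type $C$. Choose one for every $C$. Represent its central character by a weight in the rational span of $C$, and let $\xi$ be the sum of these weights. The product of the local systems is $G_J$-equivariant if and only if $\xi$ is a character of $S_0$, that is, if and only if
\begin{equation}\label{eq:int}
\langle\xi,\dot a_i^\vee\rangle\in\Z\qquad\text{for all }i\in I\setminus J.
\end{equation}
The condition at $i$ involves only the components adjacent to $i$. We examine it in the standard coordinates of $K_i$.
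\begin{itemize}
\item In cases (L2) and (L3) the relevant part of $\xi$ has integral coordinates, and $\dot a_i^\vee=e_1-e_2$. So \eqref{eq:int} holds for every choice.
\item In case (L4) it is $\frac12(e_1-e_2)+\frac12(\pm e_3\pm e_4\pm\cdots)$ modulo roots. The coroot $\dot a_i^\vee$ is $e_2-e_3$, or $2e_2$ if $n=5$. Again \eqref{eq:int} holds for every choice.
\item In case (L1) the condition is that the two faithful characters of the center of $\mathrm{SL}_k$ agree, when the two strings are oriented in the same direction. Any choice on one side of $i$ can thus be matched on the other side.
\end{itemize}
If the affine diagram is a tree, we can make these choices one after another. Otherwise it has type $\tilde{\mathrm A}$, and we choose the same character on all components. This proves (iii).
\end{proof}

\begin{cor}
Let $\mc H_1$ be any affine Hecke algebra of positive rank. Let $f$ be a finite morphism from the spectrum of its center to the variety of semisimple classes in $G^\vee\theta$, which respects the Plancherel measures in the sense of Theorem \ref{thm:rigid}\textup{(i)}. Then $\mc H_1$ has the same spectral diagram as the Hecke algebra of a unipotent Bernstein component of an inner form of $\mathbf G$, and $f$ has the same image as Lusztig's parametrization of that component.
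\end{cor}
\begin{proof}
By Theorem \ref{thm:rigid}, $f$ is a spectral transfer morphism, say with image $L$. By Theorem \ref{thm:unip}, $L$ belongs to a unipotent Bernstein component. By the main theorem of \cite{O3}, the Hecke algebra of that component also has a spectral transfer map with image $L$. By Theorem \ref{thm:class}, $L$ determines the spectral diagram of the source.
\end{proof}

\begin{rem}\label{rem:zero}\rm
Every residual point is the image of a spectral transfer map of rank $0$, so Theorem \ref{thm:unip} fails for $\dim L=0$. One might hope to replace (i) by the condition that $\mu^{(L)}$ has no zeros in $\C^\times$ as a function of $q$. This does not work either. Take $G_J=G^\vee=\mathrm{Spin}_{15}$, and let $e$ have Jordan blocks $3,5,7$. Then $\mu^{(L)}$ is a monomial times
\[
\frac{(1-q)^5(1-q^3)^2}{(1-q^2)^2(1-q^4)^3(1-q^6)^2}.
\]
This is the reciprocal of a polynomial, but $e$ carries no cuspidal local system. For the finer comparison needed in rank $0$ we refer to \cite{FO}.
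\end{rem}

\end{document}
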